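\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the convergence of discrete uniformizations]
{A short proof of the convergence of discrete uniformizations for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhu showed that a fine and regular geodesic triangulation of a closed
surface of genus $\geq1$ has a discrete uniformization factor, which differs
from the smooth one by at most a constant times the mesh size. We give a short
proof of their theorem, with the same hypotheses and the same rate. Existence
and the error bound are obtained together, by applying Brouwer's fixed point
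theorem on a small cube and summing the curvature over superlevel sets. One
argument covers the flat and the hyperbolic cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the uniformization theorem, a Riemannian metric $g$ on a closed orientable
surface can be rescaled to a metric $e^{2\bar u}g$ of constant curvature.
Vertex scaling, developed by Luo \cite{Luo} and Bobenko-Pinkall-Springborn
\cite{BPS}, replaces the search for $\bar u$ by a convex problem with one
unknown at each vertex of a triangle mesh. One would like to know that this
problem has a solution, and that the solution is close to $\bar u$.

Gu-Luo-Wu \cite{GLW} obtained a convergence theorem for tori, and Wu-Zhu
\cite{WZ} treated every genus $\geq1$ with a linear error bound. The proof in
\cite{WZ} builds a second geodesic triangulation for $e^{2\bar u}g$ and compares
the two by a cubic distance estimate. It then removes the remaining curvature by
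an ODE, which requires the Jacobian of the curvature in both geometries and a
bound on its inverse. The same scheme has been applied to spheres \cite{LWZ} and
to prescribed negative curvature \cite{LW}. For the convergence of discrete
conformal maps in other settings, see \cite{Bu,LSW,GS,LL}.

This paper gives a shorter proof of the theorems of \cite{WZ}. It needs no second
triangulation, cubic estimate, hyperbolic derivative formula, inverse Laplacian
or ODE. Its ingredients are
\begin{itemize}
\item explicit reference angles on the given triangulation
(Lemma \ref{reference}), which have exactly the right sums at every vertex and in
every face,
\item a first order expansion of a Euclidean angle (Lemma \ref{expansion}), and
\item a length-area estimate for level sets (Lemma \ref{level}), which we apply
directly to a Brouwer fixed point.
\end{itemize}
Beyond textbook facts, the only result we quote is the uniqueness theorem of
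\cite{BPS}, which is also quoted in \cite{WZ}.

Several ideas are borrowed. Writing the curvature as a sum of angle errors, and
controlling it by isoperimetry, comes from \cite{WZ}. The proof of
Lemma \ref{level} adapts the argument that \cite[Section 6]{WZ} applies to a
Green's function, and is a discrete form of the classical level set method
\cite{Ta}. Sums of the curvature over sets of vertices appear in Thurston's work
on circle patterns \cite{Th}. B\"ucking \cite{Bu} traps a discrete conformal
factor in a box, using barriers on a lattice. The projection in Step 1 is the
standard device for variational inequalities \cite{HS}, and the merging of balls
in Section \ref{sec level proof} is familiar from \cite{Je,Sa}.

\subsection{Set Up and Main Theorems}

Let $(M,g)$ be a smooth, closed, connected, orientable Riemannian surface. Let $T$
be a simplicial triangulation of $M$, with vertex set $V$ and edge set $E$. We
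call $T$ \emph{geodesic} if its edges are geodesic segments. When
$l\in\R^E_{>0}$ satisfies the triangle inequalities, gluing Euclidean or
hyperbolic triangles with these side lengths produces a mesh $(T,l)_E$ or
$(T,l)_H$. The \emph{discrete curvature} $K_i$ is $2\pi$ minus the sum of the
angles at the vertex $i$. The mesh is \emph{globally flat}, or \emph{globally
hyperbolic}, when all $K_i$ vanish. For a vector $x$ we write $|x|$ for its maximum
norm.

\begin{definition}[\cite{Luo,BPS}]
A \emph{discrete conformal factor} $u\in\R^V$ acts on edge lengths by
$$
(u*l)_{ij}=e^{(u_i+u_j)/2}\,l_{ij},\qquad
\sinh\frac{(u*_hl)_{ij}}2=e^{(u_i+u_j)/2}\sinh\frac{l_{ij}}2 ,
$$
in the Euclidean and the hyperbolic case respectively.
\end{definition}

\begin{definition}[\cite{WZ}]
A mesh is \emph{$(\epsilon_1,\epsilon_2)$-regular} if all its angles are at least
$\epsilon_1$, and the two angles opposite to each edge add up to at most
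$\pi-\epsilon_2$.
\end{definition}

The next two statements are Theorems 1.3 and 1.4 of \cite{WZ}.

\begin{theorem}\label{hyperbolic}
Let $M$ have genus $>1$, and let $\bar u\in C^\infty(M)$ be such that
$e^{2\bar u}g$ is hyperbolic. Given $\epsilon_1,\epsilon_2>0$, there are
$\delta,C>0$, depending only on $(M,g,\epsilon_1,\epsilon_2)$, with the following
property. If $T$ is a geodesic triangulation with edge lengths $l$, the mesh
$(T,l)_H$ is $(\epsilon_1,\epsilon_2)$-regular, and $|l|<\delta$, then
\begin{enumerate}[label=(\alph*)]
\item exactly one $u\in\R^V$ makes $(T,u*_hl)_H$ globally hyperbolic, and
\item $|u_i-\bar u(i)|\leq C|l|$ for all $i\in V$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{torus}
Let $M$ have genus $1$, and let $\bar u\in C^\infty(M)$ be such that
$e^{2\bar u}g$ is flat with area $1$. Given $\epsilon_1,\epsilon_2>0$, there are
$\delta,C>0$, depending only on $(M,g,\epsilon_1,\epsilon_2)$, with the following
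property. If $T$ is a geodesic triangulation with edge lengths $l$, the mesh
$(T,l)_E$ is $(\epsilon_1,\epsilon_2)$-regular, and $|l|<\delta$, then
\begin{enumerate}[label=(\alph*)]
\item exactly one $u\in\R^V$ makes $(T,u*l)_E$ globally flat with area $1$, and
\item $|u_i-\bar u(i)|\leq C|l|$ for all $i\in V$.
\end{enumerate}
\end{theorem}

Uniqueness in both theorems is a consequence of the following result.

\begin{theorem}[{\cite[Theorems 3.1.4 and 6.1.6]{BPS}}]\label{unique}
Fix $T$ and $l$. At most one $u$ makes $(T,u*_hl)_H$ a globally hyperbolic mesh.
Up to an additive constant, at most one $u$ makes $(T,u*l)_E$ a globally flat
mesh.
\end{theorem}

\subsection{Outline of the Proofs}

We look for $u=\bar u+w$ with $w$ in the cube $|w|\leq\rho$, where $\rho$ is a
large multiple of $|l|$. Brouwer's theorem gives a $w$ whose curvature can be
negative only where $w_i=\rho$, and positive only where $w_i=-\rho$. Suppose it is
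negative somewhere. Then the total curvature of $\{w>t\}$ is negative for all $t$
slightly below $\rho$. The faces inside this set contribute a nonnegative amount,
so the faces on its boundary are responsible. This forces the average slope of $w$
along the boundary to be $O(|l|)$. By isoperimetry, such levels $t$ can only fill
an interval of length $O(|l|)$, which is a contradiction.

\subsection{Other Notations}

From now on we assume the hypotheses of one of the two main theorems. Put $h=|l|$
and $\epsilon=\min\{\epsilon_1,\epsilon_2\}$. The metric $\bar g=e^{2\bar u}g$ has
curvature $-\kappa$, where $\kappa=1$ in Theorem \ref{hyperbolic} and $\kappa=0$
in Theorem \ref{torus}. Positive constants $c,C,C_0,\dots$ and the constants in
$O(\cdot)$ depend only on $(M,g,\epsilon)$, and $h$ is always assumed small in
terms of the same data. We write $\bar u$ also for its restriction to $V$, and
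$|U|$ for the $\bar g$-area of a set $U\subset M$.

For a face $\tau$ of $T$ and a vertex $i$ of $\tau$, we denote by
\begin{enumerate}[label=(\alph*)]
\item $d_\tau$ the length of the longest side of $\tau$ in $(M,g)$,
\item $\alpha^\tau_i$ and $\beta^\tau_i$ the angle of $\tau$ at $i$ in $(M,g)$ and
in $(T,l)_E$ respectively,
\item $\theta^\tau_i(u)$, $A_\tau(u)$ and $K_i(u)$ the angle, the area and the
curvature in $(T,u*_hl)_H$ if $\kappa=1$, and in $(T,u*l)_E$ if $\kappa=0$,
\item $\omega_\tau=\max_{i\in\tau}w_i-\min_{i\in\tau}w_i$ the oscillation on
$\tau$ of a given $w\in\R^V$.
\end{enumerate}
The index $\tau$ is dropped when the face is clear.

\subsection{Organization of the Paper}

Section \ref{sec level} states the level set estimate, and Section
\ref{sec angles} states three geometric lemmas. Both main theorems are deduced in
Section \ref{sec main}. The geometric lemmas are proved in Section
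\ref{sec geometric proof}, and the level set estimate in Section
\ref{sec level proof}.

\section{Level Sets on Triangle Meshes}\label{sec level}

For $w\in\R^V$ and $t\in\R$, let
$$
S_t=\{i\in V:w_i>t\},\qquad
\partial S_t=\{ij\in E:i\in S_t,\ j\notin S_t\}.
$$
At the level $t$, a face is \emph{inner} if all its vertices are in $S_t$,
\emph{outer} if none is, and \emph{mixed} otherwise. Let $Z_t$ be the set of mixed
faces. In a mixed face, a side joining a maximum of $w$ to a minimum belongs to
$\partial S_t$. Since each edge lies in two faces,
\begin{equation}\label{cut}
\sum_{ij\in\partial S_t}(w_i-w_j)\geq\frac12\sum_{\tau\in Z_t}\omega_\tau .
\end{equation}

The following estimate says that $w$ cannot cross a long interval of values while
having a small average slope along each level set.

\begin{lemma}\label{level}
Let $w\in\R^V$, let $\lambda>0$, and let $I$ be an interval. Suppose that
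$$
Z_t\neq\emptyset\quad\text{and}\quad
\sum_{\tau\in Z_t}\omega_\tau\leq\lambda\sum_{\tau\in Z_t}d_\tau
\qquad\text{for all }t\in I.
$$
Then the length of $I$ is at most $C\lambda$.
\end{lemma}

\section{Expansions of the Angles and Areas}\label{sec angles}

We first compare a small geodesic triangle with a Euclidean one.

\begin{lemma}\label{small}
Let $\tau$ be a face of $T$ in $(M,g)$, or a triangle in the hyperbolic plane,
whose longest side $d$ is sufficiently small. Suppose that the Euclidean triangle
$\tau_0$ with the same side lengths has all angles at least $\epsilon/2$. Then
$\tau$ lies within distance $2d$ of each of its vertices, corresponding angles of
$\tau$ and $\tau_0$ differ by $O(d^2)$, and the ratio of their areas is $1+O(d)$.
\end{lemma}

The angles of a hyperbolic triangle do not exceed those of the Euclidean triangle
with the same sides \cite[Chapter II.1]{BH}. So $\beta_i^\tau\geq\epsilon$ under
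the hypotheses of either theorem. Lemma \ref{small} then shows that
$|\tau|\geq c\,d_\tau^2$, and that $(T,l)_E$ is $(\epsilon,\epsilon/2)$-regular in
both cases. Hence for adjacent faces $\tau=ijk$ and $\tau'=ijk'$,
\begin{equation}\label{weight}
\eta_{ij}:=\frac{\cot\beta^\tau_k+\cot\beta^{\tau'}_{k'}}2
=\frac{\sin(\beta^\tau_k+\beta^{\tau'}_{k'})}
{2\sin\beta^\tau_k\,\sin\beta^{\tau'}_{k'}}
\geq\frac12\sin\frac\epsilon2 .
\end{equation}

For $\tau=ijk$ and $f\in\R^V$, put
$$
L_i^\tau f=\tfrac12\cot\beta^\tau_k\,(f_j-f_i)+\tfrac12\cot\beta^\tau_j\,(f_k-f_i).
$$
Let $\phi^\tau_{ij}=\int_{ij}\partial_n\bar u\,ds$ be the flux of $\nabla\bar u$
out of $\tau$ through the side $ij$, measured in $g$. We define the
\emph{reference angles}
$$
\bar\theta_i^\tau=\alpha_i^\tau-\tfrac12\big(\phi^\tau_{ij}+\phi^\tau_{ik}\big).
$$
They need not be the angles of any mesh, but they add up as if they belonged to a
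geodesic triangulation of $(M,\bar g)$.

\begin{lemma}\label{reference}
The reference angles satisfy
\begin{enumerate}[label=(\alph*)]
\item $\sum_{\tau\ni i}\bar\theta_i^\tau=2\pi$ at every vertex $i$,
\item $\sum_{i\in\tau}\bar\theta_i^\tau=\pi-\kappa|\tau|$ in every face $\tau$, and
\item $\bar\theta_i^\tau=\beta_i^\tau+L_i^\tau\bar u+O(d_\tau^2)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{expansion}
There is $\rho_0=\rho_0(M,g,\epsilon)>0$ such that for $|w|\leq\rho_0$ the edge
lengths given by $\bar u+w$ satisfy the triangle inequalities, and for every face
$\tau$ and every vertex $i$ of $\tau$,
\begin{enumerate}[label=(\alph*)]
\item $\theta_i^\tau(\bar u+w)=\bar\theta_i^\tau+L_i^\tau w
+O(d_\tau^2+\omega_\tau^2)$, and
\item $\log\big(A_\tau(\bar u+w)/|\tau|\big)=2w_i+O(d_\tau+\omega_\tau)$.
\end{enumerate}
\end{lemma}

\section{Proof of the Main Theorems}\label{sec main}

Let $\rho=\Lambda h$, where $\Lambda=\Lambda(M,g,\epsilon)$ is a large constant to
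be fixed at the end of Step 2. No constant in Steps 1 and 2 depends on $\Lambda$.
We choose $\delta$ after $\Lambda$, so we may assume that $\rho$ is as small as
needed, and in particular that $\rho\leq\rho_0$.

\subsection{Step 1: A Fixed Point}

Let $\Pi$ be the nearest point projection from $\R^V$ onto the cube
$[-\rho,\rho]^V$. By Brouwer's theorem, the continuous self-map
$w\mapsto\Pi(w-K(\bar u+w))$ of the cube has a fixed point $w$. Write
$K_i=K_i(\bar u+w)$. Since $\Pi$ truncates each coordinate separately,
\begin{equation}\label{sign}
K_i<0\ \Longrightarrow\ w_i=\rho,\qquad\qquad
K_i>0\ \Longrightarrow\ w_i=-\rho .
\end{equation}

Let $e_i^\tau=\bar\theta_i^\tau-\theta_i^\tau(\bar u+w)$. By Lemmas
\ref{reference}(a) and \ref{expansion}(a),
\begin{equation}\label{errors}
K_i=\sum_{\tau\ni i}e_i^\tau,\qquad\qquad
e_i^\tau=-L_i^\tau w+O(d_\tau^2+\omega_\tau^2).
\end{equation}
The angles $\theta^\tau_i(\bar u+w)$ of a face add up to
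$\pi-\kappa A_\tau(\bar u+w)$. So Lemma \ref{reference}(b) gives
$\sum_{j\in\tau}e_j^\tau=\kappa\,(A_\tau(\bar u+w)-|\tau|)$. By Lemma
\ref{expansion}(b), there is therefore a constant $C_0\geq1$ such that for
$i\in\tau$,
\begin{equation}\label{inner}
|w_i|>C_0(h+\omega_\tau)\ \Longrightarrow\ w_i\sum_{j\in\tau}e_j^\tau\geq0 .
\end{equation}

\subsection{Step 2: The Curvature Vanishes}

Suppose that $K_p\neq0$ for some vertex $p$. The only properties of $w$, $K$ and
$e$ that we use are $|w|\leq\rho$ and \eqref{sign}--\eqref{inner}. These are
preserved when all three change sign, so we may assume $K_p<0$.

Put $\sigma=1/(4C_0)$ and require $\Lambda\geq4C_0$. Let $t$ be any level in the
interval $I=((1-\sigma)\rho,\rho)$. By \eqref{sign}, the set $S_t$ contains $p$
and contains no vertex of positive curvature. Hence
\begin{equation}\label{total}
0>\sum_{i\in S_t}K_i=\sum_\tau\ \sum_{i\in\tau\cap S_t}e_i^\tau .
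\end{equation}

Outer faces contribute nothing to the right side. On an inner face we have
$\omega_\tau\leq\sigma\rho$, so $C_0(h+\omega_\tau)\leq\rho/2<w_i$. Its
contribution is nonnegative by \eqref{inner}. In particular $Z_t\neq\emptyset$.

On a mixed face $\tau=ijk$ we use \eqref{errors}. In the sum of $-L^\tau_iw$ over
$i\in\tau\cap S_t$, the two terms belonging to a side with both ends in $S_t$
cancel. Each side $ij\in\partial S_t$ leaves the term
$\frac12\cot\beta^\tau_k\,(w_i-w_j)$. Both faces along such a side are mixed, so
\eqref{total} gives
$$
\sum_{ij\in\partial S_t}\eta_{ij}(w_i-w_j)
\leq C\sum_{\tau\in Z_t}(d_\tau^2+\omega_\tau^2)
\leq Ch\sum_{\tau\in Z_t}d_\tau+2C\rho\sum_{\tau\in Z_t}\omega_\tau .
$$
By \eqref{weight} and \eqref{cut}, the left side is at least
$c\sum_{\tau\in Z_t}\omega_\tau$. As $\rho$ is small, it absorbs the last term, and
$$
\sum_{\tau\in Z_t}\omega_\tau\leq C_1h\sum_{\tau\in Z_t}d_\tau
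\qquad\text{for all }t\in I.
$$
Lemma \ref{level} now bounds the length of $I$, giving
$\sigma\Lambda h\leq C_2h$. We fix $\Lambda>\max\{4C_0,C_2/\sigma\}$ and obtain a
contradiction. Thus $K(\bar u+w)=0$ and $|w|\leq\Lambda h$.

\subsection{Step 3: Normalization}

If $\kappa=1$, take $u=\bar u+w$. If $\kappa=0$, then $\sum_\tau|\tau|=1$, so by
Lemma \ref{expansion}(b) the total area $A=\sum_\tau A_\tau(\bar u+w)$ satisfies
$\log A=O(h)$. In this case take $u=\bar u+w-\frac12\log A$, which gives a globally
flat mesh of area $1$. In both cases $|u-\bar u|=O(h)$, and $u$ is unique by
Theorem \ref{unique}. This proves Theorems \ref{hyperbolic} and \ref{torus}.\qed

\section{Proof of the Geometric Lemmas}\label{sec geometric proof}

The angles of a Euclidean triangle, and the logarithm of its area, are smooth
functions of the logarithms of its side lengths. Triangles with all angles at least
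$\epsilon/2$ form a compact family up to similarity. So near this family the
triangle inequalities persist, and Taylor's formula applies to these functions with
uniform constants.

\subsection{Proof of Lemma \ref{small}}

Let $\tau=ijk$. Take normal coordinates at $i$, in which the vertices are
$0,x_j,x_k$, and let $\tau_1$ be the straight triangle with these vertices. On the
ball of radius $2d$, which contains $\partial\tau$, the metric agrees with the
Euclidean one up to a factor $1+O(d^2)$. The triangle $\tau$ is the region enclosed
by $\partial\tau$ in this ball. For a face of $T$, this holds because the region on
the other side has positive genus and so is not a disk.

The sides $ij$ and $ik$ are also sides of $\tau_1$, and have the same length in both
metrics. The third side $\gamma$ of $\tau$ is a shortest path. Comparing it with
the chord $x_jx_k$ in both metrics, we see that the Euclidean lengths of $\gamma$
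and of the chord are both $l_{jk}(1+O(d^2))$. This has two consequences.

First, the angles of $\tau_1$ and $\tau_0$ differ by $O(d^2)$, and the ratio of
their areas is $1+O(d^2)$.

Second, $\gamma$ lies in a solid ellipse with foci $x_j,x_k$ and minor axis
$O(d^2)$. Around any point outside this convex set, $\partial\tau$ and
$\partial\tau_1$ have the same winding number, so $\tau$ and $\tau_1$ coincide
outside it. The ellipse has area $O(d^3)$. It misses $0$, because $\tau_1$ has
heights at least $cd$. Hence $\tau$ and $\tau_1$ have the same angle at $i$, and the
ratio of their areas is $1+O(d)$.\qed

\subsection{Proof of Lemma \ref{reference}}

(a) The angles $\alpha_i^\tau$ around $i$ add up to $2\pi$, and the two fluxes
through each edge at $i$ cancel.

(b) The Gaussian curvature $K_g$ of $g$ satisfies
$K_g-\Delta_g\bar u=-\kappa e^{2\bar u}$. By the Gauss-Bonnet and divergence
theorems,
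$$
\sum_{i\in\tau}\bar\theta_i^\tau
=\sum_{i\in\tau}\alpha_i^\tau-\int_{\partial\tau}\partial_n\bar u\,ds
=\pi+\int_\tau(K_g-\Delta_g\bar u)\,dA_g=\pi-\kappa|\tau| .
$$

(c) We keep the coordinates of the previous proof. Let $\beta'_j,\beta'_k$ be the
angles of $\tau_1$ at $x_j,x_k$. Let $N_{ij},N_{ik},N_{jk}$ be its outward normals,
each as long as the corresponding side. Then
\begin{equation}\label{normals}
\cot\beta'_k\;x_j+\cot\beta'_j\;x_k=N_{jk}=-N_{ij}-N_{ik}.
\end{equation}
To check the first equality, rotate or reflect so that $x_j=(-a,H)$ and
$x_k=(b,H)$ with $H>0$ and $a+b>0$. Then $\cot\beta_j'=a/H$ and
$\cot\beta_k'=b/H$, and both sides equal $(0,a+b)$.

With $v=\nabla\bar u(i)$ we have
$$
\bar u_j-\bar u_i=v\cdot x_j+O(d^2),\qquad \phi_{ij}=v\cdot N_{ij}+O(d^2),
$$
and likewise for $k$. Take the inner product of \eqref{normals} with $v/2$ and use
$\beta'=\beta+O(d^2)$. This gives
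$L_i\bar u=-\frac12(\phi_{ij}+\phi_{ik})+O(d^2)$. Finally
$\alpha_i=\beta_i+O(d^2)$ by Lemma \ref{small}.\qed

\subsection{Proof of Lemma \ref{expansion}}

Let $u=\bar u+w$ and $\tau=ijk$, and let $\tau_0$ be the corresponding triangle of
$(T,l)_E$. Since $u$ is bounded and $2\sinh(x/2)=x(1+O(x^2))$, the new side lengths
in either geometry are
$$
l'_{ab}=e^{u_i}\,l_{ab}\,e^{s_{ab}+O(d^2)},\qquad
s_{ab}=\frac{u_a+u_b}2-u_i=O(d+\omega).
$$
For small $h$ and $\rho_0$, they are thus the sides of a Euclidean triangle
$\tau_0'$ with all angles at least $\epsilon/2$. By Lemma \ref{small},
$\theta_i(u)$ is the angle of $\tau_0'$ at $i$ up to $O(d^2)$, and $A_\tau(u)$ is
the area of $\tau_0'$ up to a factor $1+O(d)$.

(a) Differentiating the Euclidean law of cosines gives
$$
\frac{\partial\beta_i}{\partial\log l_{ij}}=-\cot\beta_j,\qquad
\frac{\partial\beta_i}{\partial\log l_{ik}}=-\cot\beta_k,\qquad
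\frac{\partial\beta_i}{\partial\log l_{jk}}=\cot\beta_j+\cot\beta_k .
$$
The factor $e^{u_i}$ does not affect angles, and $s_{jk}=s_{ij}+s_{ik}$. So by
Taylor's formula,
$$
\theta_i(u)=\beta_i+s_{ij}\cot\beta_k+s_{ik}\cot\beta_j+O(d^2+\omega^2)
=\beta_i+L_iu+O(d^2+\omega^2).
$$
Now write $L_iu=L_i\bar u+L_iw$ and apply Lemma \ref{reference}(c).

(b) The area of $\tau_0'$ is $e^{2u_i+O(d+\omega)}$ times that of $\tau_0$. By
Lemma \ref{small}, $|\tau|$ is $e^{2\bar u_i+O(d)}$ times the area of $\tau_0$.
Dividing gives the claim.\qed

\section{Proof of the Level Set Estimate}\label{sec level proof}

Let $X_t$ be the union of the inner faces and $Y_t$ the union of the outer faces at
the level $t$. These are disjoint closed sets. Put $P_t=\sum_{\tau\in Z_t}d_\tau$.
We prove Lemma \ref{level} using the following isoperimetric inequality, and then
prove the inequality.

\begin{lemma}\label{iso}
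For every $t$ we have
$\min\{|M\setminus X_t|,\,|M\setminus Y_t|\}\leq CP_t^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{level}]
For each face $\tau$, let $\psi_\tau(t)$ be $1$ for $t<\min_\tau w$, be $0$ for
$t\geq\max_\tau w$, and interpolate linearly in between. The function
$$
a(t)=\sum_\tau\psi_\tau(t)\,|\tau|
$$
is nonincreasing, and is affine between consecutive values of $w$.

Let $t\in I$ be different from the finitely many values of $w$. Since
$Z_t\neq\emptyset$, we have $0<a(t)<|M|$. Also $a(t)\leq|M\setminus Y_t|$ and
$|M|-a(t)\leq|M\setminus X_t|$. So Lemma \ref{iso} gives
$\sqrt{a(|M|-a)}\leq CP_t$. On the other hand, by $|\tau|\geq c\,d_\tau^2$, the
Cauchy-Schwarz inequality and the hypothesis,
$$
-a'(t)=\sum_{\tau\in Z_t}\frac{|\tau|}{\omega_\tau}
\geq\frac{c\,P_t^2}{\sum_{\tau\in Z_t}\omega_\tau}\geq\frac{c\,P_t}\lambda .
$$
Combining the two bounds and using the monotonicity of $a$,
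\[
\operatorname{length}(I)\leq C\lambda\int_I\frac{-a'(t)\,dt}{\sqrt{a(|M|-a)}}
\leq C\lambda\int_0^{|M|}\frac{ds}{\sqrt{s(|M|-s)}}=\pi C\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
By Lemma \ref{small}, each mixed face $\tau$ lies in a closed $g$-ball of radius
$2d_\tau$. Two intersecting closed balls of radii $r_1,r_2$ lie in one ball of radius
$r_1+r_2$, centered on a shortest path between their centers. After finitely many
such mergers, the mixed faces are covered by disjoint closed balls whose radii add
up to $2P_t$.

If $2P_t$ is at least the injectivity radius of $(M,g)$, then $|M|\leq CP_t^2$ and
there is nothing to prove. Otherwise the balls are disjoint embedded disks of total
area at most $CP_t^2$. Their complement is connected and is contained in
$X_t\cup Y_t$, so it lies in $X_t$ or in $Y_t$. Hence the disks cover
$M\setminus X_t$ or $M\setminus Y_t$.
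\end{proof}

\end{document}
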